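\documentclass[12pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{On the Iwatsuka problem for curved quantum layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study curved, translation invariant Dirichlet layers in a homogeneous magnetic field. If the layer runs to infinity across the field lines and is either transversal to them or real-analytic, then, whatever its width, its spectrum is purely absolutely continuous for all but countably many field strengths. Curvature alone does not suffice for this. We construct arbitrarily small smooth deformations of a layer parallel to the field that have an infinitely degenerate embedded eigenvalue for a whole interval of field strengths.
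\end{abstract}

\maketitle

\section{Introduction}

Let a spinless charged particle move in the homogeneous magnetic field $(0,0,B)$, $B>0$, between two hard walls that keep a fixed distance $2a$ and are invariant under translations along the $y$-axis. The walls are determined by a curve $\Gamma(s)=(x(s),z(s))$, $s\in\R$, parametrized by arc length, with normal $n=(-\dot z,\dot x)$ and curvature $\kappa=\dot x\ddot z-\ddot x\dot z$. Our standing assumption is
\begin{description}
\item[AS0] $\Gamma\in C^3$, $a\|\kappa\|_\infty<1$, and $(s,u)\mapsto\Gamma(s)+un(s)$ is injective on $\R\times[-a,a]$.
\end{description}
Let $\omega$ be the image of the strip $S=\R\times(-a,a)$ under this map. In suitable units, the Hamiltonian is the Dirichlet realization of
\begin{equation*}
H_B=-\partial_x^2+(-i\partial_y+Bx)^2-\partial_z^2
\end{equation*}
on the layer $\{(x,y,z):(x,z)\in\omega\}$. If $\Gamma$ is a straight line, the spectrum consists of infinitely degenerate eigenvalues, unless the line is parallel to the field, in which case it is purely absolutely continuous \cite{EKT}.

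On a curved layer the normal component $B\dot x(s)$ of the field varies. This links $H_B$ to the model of A.~Iwatsuka \cite{Iw}, a particle in the plane in a magnetic field that depends on one coordinate. It was conjectured in \cite{CFKS} that every non-constant field of that kind gives a purely absolutely continuous spectrum. For sufficient conditions see \cite{Iw,MP,EK,RR,Ma}. M.~Tu\v{s}ek \cite{Tu} added an electric potential to the model and applied his result to the operator that replaces $H_B$ in the limit $a\to0$.

Layers of positive width were taken up by P.~Exner, T.~Kalvoda and M.~Tu\v{s}ek \cite{EKT}. Under some additional regularity, they proved that $H_B$ is purely absolutely continuous provided that
\begin{description}
\item[AS1] $|x(s)|\to\infty$ as $|s|\to\infty$,
\item[AS2] and one of the following is true:
\begin{description}
\item[AS2a] the limits of $x(s)$ at $\pm\infty$ have the same sign;
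\item[AS2b] $\dot x(s)=\alpha_\pm\in(0,1]$ for large $\pm s$, where $\alpha_+\neq\alpha_-$, and $a$ is small enough.
\end{description}
\end{description}
For other shapes, including a local bump on a planar layer, their results concern a bounded energy window in a thin layer. Drawing a parallel with the conjecture of \cite{CFKS}, they expressed the belief that these conditions are far from necessary. The geometric version of the Iwatsuka problem is thus the following: \emph{is $H_B$ purely absolutely continuous whenever $\Gamma$ is not a straight line?}

We give two answers. The first is affirmative up to a countable set of field strengths. It needs neither a thin layer nor asymptotic slopes, only
\begin{description}
\item[AS3] one of the following is true:
\begin{description}
\item[AS3a] the layer is transversal to the field, i.e., $\dot x>0$ everywhere;
\item[AS3b] $\Gamma$ is real-analytic;
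\item[AS3c] some line $\{x=x_*\}$ meets $\omega$, is nowhere tangent to $\partial\omega$, and the tangents to $\partial\omega$ at the two ends of each segment of $\omega\cap\{x=x_*\}$ are not parallel.
\end{description}
\end{description}

\begin{theorem}\label{theo:ac}
Suppose that $\Gamma$ is not a straight line and satisfies \textbf{AS1} and \textbf{AS3}. Then $H_B$ is purely absolutely continuous for all $B>0$ outside an at most countable set. Moreover, there is $c_\Gamma>0$ such that, for every sufficiently large $B$, the spectrum of $H_B$ below $c_\Gamma B^2$ is purely absolutely continuous.
\end{theorem}

Condition \textbf{AS3a} is the counterpart of the positivity of the field in \cite{Iw}. It allows local bumps as well as periodic or irregular corrugations.

The second answer is that, in general, the question has to be answered in the negative, and that discarding countably many field strengths does not help. Let $\mu_1(B,c)<\mu_2(B,c)$ be the two lowest Dirichlet eigenvalues of $-\partial_u^2+B^2(c-u)^2$ on $(-a,a)$, and put $\|f\|_{C^r}=\max_{j\le r}\|f^{(j)}\|_\infty$.

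\begin{theorem}\label{theo:flat}
Let $a,B_0,\delta>0$, let $r\geq2$ be an integer, and let $\mu_1(B_0,0)<\lambda_0<\mu_2(B_0,0)$. There exist $\tau,\beta_0>0$ and a $C^\infty$ curve $\Gamma$, which is not a straight line and satisfies \textbf{AS0} and $\|x\|_{C^r}\le\delta$, with the following property. For every $B$ with $|B-B_0|<\beta_0$, the number
$$\lambda_0+\tau(B-B_0)$$
is an eigenvalue of $H_B$ of infinite multiplicity, lying in the interior of the spectrum.
\end{theorem}

Thus an arbitrarily weak corrugation of a purely absolutely continuous planar layer can trap the particle. We do not know whether the exceptional set in Theorem \ref{theo:ac} is always empty. For the effective thin-layer operator, exceptional field strengths do occur; see Section \ref{sec:example}.

Both proofs start from the decomposition of $H_B$ into fibers. Eigenvalues of $H_B$ correspond to flat bands, i.e., to eigenvalues of the fibers that do not depend on the momentum. Under \textbf{AS1}, a band that is flat for uncountably many $B$ is flat for all $B$, and we obtain a contradiction by following it to $B=\infty$. Following analytic eigenvalue branches to a degenerate limit is a known technique, see e.g.\ \cite{HJ}. For a generic absolute continuity result in another magnetic setting see \cite{Kl}.

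For Theorem \ref{theo:flat}, a single curve has to produce an embedded eigenvalue in a continuum of fibers. Resonant constructions such as those of \cite{Na,Si} handle countably many equations. In a continuum, the solutions get out of phase with one another. The key observation is that displacing the layer to the left or to the right reverses this dephasing to first order, as in a spin echo \cite{Ha}. A small bump placed in such an echo adds one Fourier mode, in the parameters, to the transfer matrix. We cancel the remaining dephasing by pieces of curve built at the previous stage, and arrive at a Newton-type scheme in which accuracy grows much faster than length. Steering a continuum of systems by one input is the subject of ensemble control \cite{LK}, where Fourier analysis of the linearized problem was used in \cite{BCR}. Building better approximations from earlier ones is the idea of the Solovay--Kitaev algorithm \cite{DN}. We borrow these ideas, but use no results from these papers.

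Flat bands of a different origin are known in related models. They arise from a nodal plane in laterally coupled planar layers \cite{Ex}, and from special periodic electric potentials added to the Landau Hamiltonian \cite{Da}.

Theorems \ref{theo:ac} and \ref{theo:flat} are proved in Sections \ref{sec:ac} and \ref{sec:flat}, respectively. Section \ref{sec:example} contains the thin-layer example. A reduction of the fiber equation to a $2\times2$ system, used throughout Section \ref{sec:flat}, is established in Section \ref{sec:appendix}.

\section{Absolute continuity of the Hamiltonian}\label{sec:ac}

\subsection{Direct integral decomposition}\label{sec:decomp}

Take the Fourier transform in $y$ and write the momentum as $-Bt$. Then $H_B$ becomes the direct integral over $t\in\R$ of the Dirichlet operators
$$H_B[t]=-\Delta+B^2(x-t)^2\quad\text{in }L^2(\omega).$$
A number is an eigenvalue of $H_B$ if and only if it is an eigenvalue of $H_B[t]$ for a set of $t$ of positive measure \cite[Theorem XIII.85]{RS}. Its multiplicity is then infinite, because eigenvectors may be multiplied by bounded functions of $t$.

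In the rest of this section we assume \textbf{AS1}. Then $\omega\cap\{|x|<R\}$ is bounded for each $R$, so $H_B[t]$ has compact resolvent. Its form domain does not depend on $B>0$ or $t$, and it is an analytic family of type (B) in each of these variables. When one of them is fixed, the eigenvalues can therefore be arranged into countably many branches that are real-analytic on the whole range of the other, with analytic orthonormal eigenvectors \cite[Theorem VII.3.9 and Remark VII.4.22]{Ka}. Hence $H_B$ is a direct sum of operators of multiplication by real-analytic functions of $t$, and
\begin{equation}\label{eq:pp}
\sigma_{sc}(H_B)=\emptyset,\qquad \sigma_p(H_B)=\bigcap_{t\in\R}\sigma(H_B[t]).
\end{equation}

\subsection{Some auxiliary results}

\subsubsection{Geometry of the walls}

\begin{lemma}\label{lem:geom}
If $\Gamma$ is not a straight line, then each of \textbf{AS3a} and \textbf{AS3b} implies \textbf{AS3c}.
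\end{lemma}

\begin{proof}
The walls $\Gamma_\pm=\Gamma\pm an$ satisfy $\dot\Gamma_\pm=(1\mp a\kappa)\dot\Gamma$ and have curvatures $\kappa/(1\mp a\kappa)$, which are increasing functions of $\kappa$. If they were translates of each other as oriented curves, we would have $K/(1-aK)=K/(1+aK)$ both for $K=\sup\kappa$ and for $K=\inf\kappa$, so $\kappa\equiv0$. It is thus enough to show that they are such translates when \textbf{AS3c} fails.

Under \textbf{AS3a} the walls are graphs of functions $g^\pm$ of $x\in\R$. The failure of \textbf{AS3c} means that $g^+-g^-$ is constant, and we are done.

Under \textbf{AS3b}, take an interval of regular values of $x|_{\partial\omega}$ over which $\omega$ is non-empty. Over this interval $\omega$ consists of finitely many channels between analytic graphs. If \textbf{AS3c} fails, one channel has constant height. So a vertical translate of an arc of a wall is again an arc of a wall, and by analyticity of the arc length parametrizations the translation maps the first wall onto the second. By \textbf{AS1} no wall is invariant under a vertical translation, so the two walls are different. The layer lies to the left of $\Gamma_-$ and to the right of $\Gamma_+$, hence the translation preserves orientation.
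\end{proof}

\subsubsection{Strong fields}

\begin{lemma}\label{lem:strong}
Under \textbf{AS3c}, there is $c_\Gamma>0$ such that $H_B$ has no eigenvalue $\lambda\le c_\Gamma B^2$ when $B$ is large.
\end{lemma}

\begin{proof}
For small $d>0$, the set $\omega\cap\{|x-x_*|<2d\}$ is a finite disjoint union of channels $\{g_j^-(x)<z<g_j^+(x)\}$. Moreover, there are $\sigma_j\in\R$ and $c_0>0$ such that on each channel either
\begin{equation}\label{eq:widen}
(g_j^+)'\geq\sigma_j+c_0\quad\text{and}\quad(g_j^-)'\leq\sigma_j-c_0,
\end{equation}
or the same holds with $g_j^+$ and $g_j^-$ interchanged. For $|t-x_*|<d$, let $\omega_j(t)$ be the part of the $j$th channel where $|x-t|<d$. Let $\nu_{j,l}(t)$ be the $l$th Dirichlet eigenvalue of $-\Delta+B^2(x-t)^2$ on $\omega_j(t)$. The positive constants $c_i$ below do not depend on $B$, $t$, $j$, or $l$.

Assume \eqref{eq:widen}, and choose $c_1$ with $c_1|z|\le c_0$ on the channels. For $\varepsilon>0$ with $t+\varepsilon<x_*+d$, the affine map
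$$(x,z)\mapsto\big(x+\varepsilon,\ (1+c_1\varepsilon)z+\sigma_j\varepsilon\big)$$
sends $\omega_j(t)$ into $\omega_j(t+\varepsilon)$. Transporting a function by this map changes only one term of its Rayleigh quotient: the term $\|\partial_z\psi\|^2/\|\psi\|^2$, which is bounded below by a positive constant, is divided by $(1+c_1\varepsilon)^2$. By the minimax principle,
$$\nu_{j,l}(t+\varepsilon)\le\nu_{j,l}(t)-c_2\varepsilon .$$
In the case opposite to \eqref{eq:widen}, the mirror argument shows that $\nu_{j,l}$ increases at least at this rate. Comparison with a rectangle gives $\nu_{j,l}\geq c_3l$. Put $c_\Gamma=d^2/16$. For $\lambda\le c_\Gamma B^2$, $B\geq1$ and $0<\varepsilon\le1$, it follows that
\begin{equation}\label{eq:measure}
\big|\{t:|t-x_*|<d,\ |\nu_{j,l}(t)-\lambda|\le\varepsilon\text{ for some }j,l\}\big|\le CB^2\varepsilon .
\end{equation}

Suppose that such a $\lambda$ is an eigenvalue of $H_B$. By \eqref{eq:pp}, each $H_B[t]$ has a normalized eigenfunction $\psi$ with this eigenvalue. With $\phi=\frac{Bd}4\min\{(|x-t|-\frac d2)_+,\frac d4\}$, Agmon's identity reads
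$$\|\nabla(e^\phi\psi)\|^2+\int_\omega\big(B^2(x-t)^2-\lambda-|\nabla\phi|^2\big)e^{2\phi}|\psi|^2=0.$$
The bracket is at least $B^2d^2/8$ for $|x-t|>d/2$. Elsewhere it is at least $-\lambda$, and $\phi=0$. So the $H^1$ norm of $\psi$ on $\{|x-t|>3d/4\}$ is $O(Be^{-Bd^2/16})$. Cutting $\psi$ off smoothly in the region $3d/4<|x-t|<d$, we get an approximate eigenfunction on $\bigcup_j\omega_j(t)$. Hence, for \emph{every} $t$ with $|t-x_*|<d$, some $\nu_{j,l}(t)$ lies within $O(Be^{-Bd^2/16})$ of $\lambda$. For large $B$ this contradicts \eqref{eq:measure}.
\end{proof}

\subsubsection{Growth of a flat branch}

\begin{lemma}\label{lem:growth}
Suppose that one function $\lambda:(0,\infty)\to\R$ is an analytic eigenvalue branch of $B\mapsto H_B[t]$ for every $t$. Then $\lambda(B)/B^2\to0$ as $B\to\infty$.
\end{lemma}

\begin{proof}
For any $t$, the Feynman--Hellmann formula gives
\begin{equation}\label{eq:FH}
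\frac{\dd}{\dd B}\frac{\lambda(B)}{B^2}=-\frac{2}{B^3}\|\nabla\psi\|^2,
\end{equation}
where $\psi$ is the normalized eigenfunction belonging to the branch. Hence $\lambda(B)/B^2$ decreases to some $E\geq0$. Suppose that $E>0$. By Sard's theorem we can fix $t$ so that both $t\pm\sqrt E$ are regular values of $x|_{\partial\omega}$. Since \eqref{eq:FH} is integrable at infinity, there is a sequence $B\to\infty$ along which $\|\nabla\psi\|=o(B)$. We may take these eigenfunctions real.

Put $V=B^2(x-t)^2$ and $v=(x-t)^2-E$, so that $V-\lambda=B^2(v+o(1))$. Testing the eigenvalue equation with $\psi\tanh v$, we get $\int v\tanh(v)\,\psi^2\to0$. Thus the probability measures $\psi^2\,\dd x\,\dd z$ concentrate at the two lines $x=t\pm\sqrt E$.

Near these lines $\omega$ consists of finitely many channels between $C^2$ graphs. So there is a compactly supported $C^1$ vector field $Y$ on $\overline\omega$, tangent to $\partial\omega$, whose first component is $\vartheta(x)(x-t)$, where $\vartheta\geq0$ equals $1$ near $t\pm\sqrt E$. Testing the equation with $Y\cdot\nabla\psi$ gives the Rellich identity
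$$\int_\omega(Y\cdot\nabla V)\psi^2=\int_\omega\Big(2\nabla\psi\cdot DY\,\nabla\psi-\operatorname{div}Y\,\big(|\nabla\psi|^2+(V-\lambda)\psi^2\big)\Big).$$
There is no boundary term because $Y$ is tangent. The left side is $2EB^2(1+o(1))$, while the right side is $o(B^2)$. Hence $E=0$.
\end{proof}

\subsection{Proof of Theorem \ref{theo:ac}}

By Lemma \ref{lem:geom} we may assume \textbf{AS3c}. The second assertion then follows from \eqref{eq:pp} and Lemma \ref{lem:strong}.

Suppose that $H_B$ has an eigenvalue for uncountably many $B$. By \eqref{eq:pp}, one analytic branch $\lambda(B)$ of $H_B[0]$ belongs to $\bigcap_t\sigma(H_B[t])$ for uncountably many $B$. For each fixed $t$, some branch of $H_B[t]$ then agrees with $\lambda$ at uncountably many points, and hence everywhere. So $\lambda(B)\in\sigma_p(H_B)$ for all $B$, and $\lambda(B)=o(B^2)$ by Lemma \ref{lem:growth}. This contradicts Lemma \ref{lem:strong}.\qed

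\section{A curved layer with a flat band}\label{sec:flat}

\subsection{Reduction to an ordinary differential equation}

Fix the data of Theorem \ref{theo:flat}. A \emph{profile} is a real function $c\in C^\infty(\R)$ with all derivatives bounded and $\|c\|_{C^2}\le\delta_0$, where $\delta_0$ is small. It defines a curve by $x=c$, $\dot z=(1-\dot c^2)^{1/2}$. The differential of $(s,u)\mapsto\Gamma(s)+un(s)$ is then uniformly close to a fixed rotation, so \textbf{AS0} holds. We write $c^s=c(s+\cdot)$.

Let $p=(t,\beta)$ be a small parameter in $\C^2$, and put
$$B=B_0+\beta,\qquad\lambda=\lambda_0+\tau\beta,$$
where the real number $\tau$ will be chosen in Subsection \ref{sec:echo}. In the coordinates $(s,u)$, the equation $H_B[t]\psi=\lambda\psi$ says that, for all $\varphi\in C_0^\infty(S)$,
\begin{equation}\label{eq:form}
q_c(\psi,\varphi):=\int_S\Big(f^{-1}\psi_s\varphi_s+f\psi_u\varphi_u+f\big(B^2(c-t-u\dot z)^2-\lambda\big)\psi\varphi\Big)\,\dd s\,\dd u=0,
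\end{equation}
where $f=1+u\ddot c/\dot z$. For a small constant $c$, put
$$k=k(c,p)=\big(\lambda-\mu_1(B,c-t)\big)^{1/2},$$
and let $\chi$ be the eigenfunction belonging to $\mu_1(B,c-t)$, with $\int\chi^2=1$ and $\chi>0$ for real parameters. Both are holomorphic in $(c,p)$, and $k$ is close to $k_0=k(0,0)>0$. We shall use the matrices
$$J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad X=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad Z=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad R(\theta)=e^{\theta J}.$$
The map $P(\zeta)=(\Re\zeta)X-(\Im\zeta)Z$ identifies $\C$ with the space $\mathfrak p$ of real symmetric traceless matrices. We have $R(-\theta)XR(\theta)=XR(2\theta)$, and $XR(\theta)=P(e^{i\theta})$ for real $\theta$. Since $e^{-\sigma Z}Xe^{\sigma Z}$ is not symmetric,
\begin{equation}\label{eq:span}
\mathfrak p+e^{-\sigma Z}\mathfrak p\,e^{\sigma Z}=\mathfrak{sl}_2(\R)\qquad(\sigma>0).
\end{equation}

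Fix $\gamma>0$ with $4\gamma^2<\mu_2(B_0,0)-\lambda_0$. We call a solution of \eqref{eq:form} \emph{moderate} if $e^{-\gamma\langle s\rangle}\psi\in H^1_0(S)$, where $\langle s\rangle=(1+s^2)^{1/2}$. A holomorphic map is called \emph{real} if it takes real values at real arguments. Let $S_1=(-1,1)\times(-a,a)$.

\begin{proposition}\label{prop:red}
There are $\delta_0>0$, independent of $\tau$, a number $\rho>0$, and bounded real holomorphic maps
$$(c,p)\mapsto\cA(c,p)\in\mathfrak{sl}_2(\C),\qquad(c,p)\mapsto\cE(c,p)\in\mathcal B\big(\C^2,H^1(S_1)\big),$$
defined for complex $c\in C^2(\R)$ with $\|c\|_{C^2}<2\delta_0$ and for $|p|<\rho$, with the following properties.
\begin{enumerate}[\upshape(i)]
\item For a profile $c$, the formula $\psi(s+\cdot,\cdot)|_{S_1}=\cE(c^s,p)v(s)$ gives a linear bijection between the moderate solutions $\psi$ and the solutions $v$ of
\begin{equation}\label{eq:ode}
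\dot v(s)=\cA(c^s,p)\,v(s).
\end{equation}
If $c$ is even and $v(0)=e_1=(1,0)^T$, then $\psi$ is even in $s$.
\item The norms of $\cA(c,p)-\cA(\tilde c,p)$ and $\cE(c,p)-\cE(\tilde c,p)$ are at most
$$C\sup_{s\in\R}\ \max_{j\le2}\ e^{-\gamma|s|}\,|(c-\tilde c)^{(j)}(s)|.$$
\item For constant $c$ we have $|k-k_0|\le\min\{\gamma,k_0\}/4$ and
$$\cA(c,p)=kJ,\qquad\cE(c,p)v=k^{-1/2}(v_1\cos ks+v_2\sin ks)\chi(u).$$
\end{enumerate}
\end{proposition}

We postpone the proof to Section \ref{sec:appendix}. Our task is to find one even profile for which the solution of \eqref{eq:ode} with $v(0)=e_1$ is square integrable for all small real $p$.

\subsection{Some auxiliary results}

We may assume that $\delta\le\delta_0$. Large parameters $T$ and $N\geq N_0$ will appear. The constants $C$, and those implied by $O(\cdot)$, never depend on them or on $p$. The number $N_0$ is chosen last.

\subsubsection{Words}\label{sec:words}

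For a profile $c$, let $M_c(s)$ be the fundamental matrix of \eqref{eq:ode} with $M_c(0)=I$. It is a real holomorphic function of $p$ with values in $SL_2(\C)$. A \emph{word} of length $\ell$ and margin $d>0$ is a real $w\in C^\infty[0,\ell]$ with $\|w\|_{C^r}\le\delta$ that vanishes on $[0,d]\cup[\ell-d,\ell]$. Extended by zero, it is a profile, and we call $M_w:=M_w(\ell)$ its \emph{transfer matrix}. Words can be concatenated.

Suppose that two traceless coefficient matrices differ by at most $\varepsilon$ on $[0,\ell]$, with fundamental matrices $M$ and $\tilde M$, and that $|\tilde M|\le K$. Since $|\tilde M^{-1}|=|\tilde M|$, Gronwall's inequality gives
\begin{equation}\label{eq:gronwall}
|\tilde M^{-1}M-I|\le\exp(K^2\ell\varepsilon)-1 .
\end{equation}
By Proposition \ref{prop:red}(ii), changing a profile at distance at least $N^{1/2}$ from $s$ changes the coefficient at $s$ by $O(\exp(-\gamma N^{1/2}))$. If $K$ and $\ell$ are bounded by fixed powers of $N$, the resulting error is $O(N^{-j})$ for every $j$. We call such errors \emph{negligible}. In particular, fundamental matrices multiply under concatenation of words with margin $N^{1/2}$, up to a negligible error, as long as the total length and the products are bounded by a fixed power of $N$. This will be so in every concatenation below.

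\subsubsection{A single bump}

The functions $c\mapsto\mu_1(B_0,c)$ and $c\mapsto\partial_B\mu_1(B_0,c)$ are even and real-analytic on $\R$. They are not constant, since for $|c|>a$ they are at least $B_0^2(|c|-a)^2$ and $2B_0(|c|-a)^2$, respectively. Hence we can fix $b\in(0,\delta/2)$ such that
\begin{equation}\label{eq:b}
\partial_c\mu_1(B_0,b)\neq0,\qquad\partial_B\mu_1(B_0,\cdot)\text{ is strictly monotone on }[0,b].
\end{equation}
Fix also a real even $g\in C_0^\infty(\R)$ with $\int g=0$ and $\int g(s)\cos(2k(b,0)s)\,\dd s\neq0$. These choices do not depend on $\tau$.

\begin{lemma}\label{lem:bump}
Let $c=b+\alpha g$ with $\alpha$ small, let $k=k(b,p)$, and write the solutions of \eqref{eq:ode} as $v(s)=R(ks)y(s)$. Then $y(s)$ converges exponentially fast to limits $y_\pm$ as $s\to\pm\infty$, and $y_+=\Sigma y_-$, where
$$\Sigma=I+\alpha\,\eta(p)X+O(\alpha^2),\qquad\eta(p)=\frac{\partial_c\mu_1(B,b-t)}{2k}\int g(s)\cos2ks\,\dd s .$$
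In particular, $\eta(0)\neq0$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:red}, $\dot y=O(|\alpha|e^{-\gamma|s|/2})y$. So the limits exist, $\Sigma$ is bounded and holomorphic in $(\alpha,p)$, and $\Sigma=I$ for $\alpha=0$. It remains to compute $\Sigma'=\partial_\alpha\Sigma|_{\alpha=0}$ for real $p$.

Let $\psi$ be the moderate solution corresponding to $y$. Put $e(s)=(\cos ks,\sin ks)^T$, $\phi=k^{-1/2}e\cdot y_-$, and $\tilde\phi=k^{-1/2}e\cdot\tilde y$ with $\tilde y\in\R^2$. Then $\tilde\psi=\tilde\phi\chi$ is a solution for the constant profile $b$, and $\psi=\phi\chi+O(\alpha)$ in $H^1$ over the support of $g$. The Wronskian $\int(\tilde\psi\psi_s-\psi\tilde\psi_s)\,\dd u$ is constant on each side of this support. Letting $s\to\pm\infty$ and using Proposition \ref{prop:red}, we find that its values are $\det(\tilde y,y_\pm)$. By Green's identity,
$$\det(\tilde y,y_+-y_-)=(q_{b+\alpha g}-q_b)(\psi,\tilde\psi).$$

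To first order in $\alpha$ we have $f=1+\alpha u\ddot g$ and $\dot z=1$. Testing the equation for $\chi$ with $u\chi$ gives
$$\int u\big(\chi_u^2+(B^2(b-t-u)^2-\lambda)\chi^2\big)\dd u=-k^2\int u\chi^2\dd u.$$
Together with the Feynman--Hellmann formula, this yields
$$\det(\tilde y,\Sigma'y_-)=-\int u\chi^2\,\dd u\int\ddot g\,(\phi_s\tilde\phi_s+k^2\phi\tilde\phi)\,\dd s+\partial_c\mu_1(B,b-t)\int g\,\phi\tilde\phi\,\dd s .$$
The first term vanishes, because $\phi_s\tilde\phi_s+k^2\phi\tilde\phi$ is constant. Now $\det(\tilde y,w)=\tilde y^TJw$ and $2ee^T=I+Z\cos2ks+X\sin2ks$. As $g$ is even and has mean zero, we obtain $J\Sigma'=\eta Z$, i.e., $\Sigma'=\eta X$.
\end{proof}

\subsubsection{Echoes}\label{sec:echo}

For constant $c$,
\begin{equation}\label{eq:gradk}
\nabla_pk(c,0)=\frac1{2k(c,0)}\big(\partial_c\mu_1(B_0,c),\ \tau-\partial_B\mu_1(B_0,c)\big).
\end{equation}
Take a smooth function $\Pi:[0,\sigma_0]\to[-b,b]$ that equals $0$ on $[0,1]$, equals $-b$ on an interval of length at least $3$, and equals $b$ on $[\sigma_0-3,\sigma_0]$. We can arrange that
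\begin{equation}\label{eq:refocus}
\int_0^{\sigma_0}\nabla_pk(\Pi(\sigma),0)\,\dd\sigma=0 .
\end{equation}
Indeed, $\partial_c\mu_1(B_0,\pm b)$ have opposite signs, so the first component vanishes after we lengthen one of the two plateaus. We then \emph{define} $\tau$ by requiring that the second component vanish. Thus $\tau$ is a weighted mean of $\partial_B\mu_1(B_0,\Pi(\sigma))$. It is positive, and by \eqref{eq:b} it differs from $\partial_B\mu_1(B_0,\pm b)$. It follows from \eqref{eq:gradk} that
$$\bk(p):=\big(k(-b,p),\,k(b,p)\big)$$
has an invertible differential $\bk'(0)$.

Extend $\Pi$ to $[0,2\sigma_0]$ by reflection about $\sigma_0$, so that it has an upper plateau between two lower ones. For large $T$, $m=(m_1,m_2)\in[-T,T]^2$, and small real $\alpha$, the \emph{echo} $e_T(m,\alpha)$ is the word obtained from $\Pi(s/T)$ as follows. Lengthen the first lower plateau by $m_1$ and shorten the second by $m_1$. Add the bump $\alpha g$, centered at signed distance $m_2$ from the midpoint of the upper plateau. Finally, append a zero stretch of bounded length, depending only on $T$, which is specified in the next proof. An echo has length $O(T)$ and margin $T$.

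\begin{lemma}\label{lem:echo}
There are real holomorphic functions $\Theta,\Theta_*$ on $\{|p|<\rho\}$, independent of $m$ and $\alpha$, such that $\Theta(0)\in2\pi\Z$, $|\Theta|+|\Theta_*|\le CT$, and
\begin{equation}\label{eq:gradTheta}
|\nabla\Theta|+|\nabla\Theta_*|\le C(1+T|p|)\qquad(|p|\le\rho/2),
\end{equation}
with the following property. For $|p|\le\rho/2$ and $|\Im p|\le1/T$, the echo $e=e_T(m,\alpha)$ satisfies $M_e(s)=O(1)$ along its length, and
\begin{equation}\label{eq:echo}
M_e=R(\Theta)\Big(I+\alpha\,\eta\,XR(2\Theta_*+2m\cdot\bk)+O(\alpha^2+T^{-200})\Big).
\end{equation}
\end{lemma}

\begin{proof}
First let $m=0$ and $\alpha=0$, so that $c(s)=\Pi(s/T)$, extended by zero. We use the standard adiabatic iteration \cite{Be}. Say that a function of $s\in\R$ has order $-\nu$ if its $j$th derivative is $O(T^{-\nu-j})$ for each $j\ge0$. By the chain rule and Cauchy's estimates, $A(s)=\cA(c^s,p)$ has order $0$. By Proposition \ref{prop:red},
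$$A(s)=k(c(s),p)J+O(1/T).$$
Call $s$ \emph{quiet} if $c$ is constant on $[s-T/2,s+T/2]$. At quiet points the error term is exponentially small in $T$, and by interpolation so are its derivatives.

Write $A=\theta J+Y$ with $Y$ symmetric and traceless. Then $\theta$ is bounded away from zero. The inequality $\|Y^{(j)}\|_\infty^2\le C_j\|Y\|_\infty\|Y^{(2j)}\|_\infty$ shows that $Y$ has order $-1/2$. Whenever $Y$ has order $-\nu$ with $\nu\geq1/2$, put $K=JY/(2\theta)$, so that $Y+\theta[J,K]=0$. The substitution $v=e^K\tilde v$ replaces $A$ by $e^{-K}Ae^K-e^{-K}\partial_se^K$, which is traceless and differs from $\theta J$ by a term of order $-\nu-1/2$. After finitely many such steps we obtain a bounded substitution $v=Q\tilde v$ with $\det Q=1$ and
$$\partial_s\tilde v=\big(\theta J+O(T^{-201})\big)\tilde v,\qquad\theta=k(c(s),p)+O(1/T).$$
Here $\theta$ is real and holomorphic in $|p|<\rho$, and $Q-I$ and $\theta-k$ are exponentially small at quiet points. For $|p|\le\rho/2$ and $|\Im p|\le1/T$ we have $\Im\theta=O(1/T)$. By \eqref{eq:gronwall}, the fundamental matrix is then bounded along the word, and the propagator between two of its quiet points is $R(\int\theta\,\dd s)+O(T^{-200})$.

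Let $\Theta_*$ be the integral of $\theta$ from $0$ to the midpoint of the upper plateau, and let $\Theta$ be the integral over the whole word. Choose the length of the appended zero stretch so that $\Theta(0)\in2\pi\Z$. Both $\Theta_*$ and $\Theta/2$ are equal to $T\int_0^{\sigma_0}k(\Pi(\sigma),p)\,\dd\sigma+O(1)$ on $\{|p|<\rho\}$. So \eqref{eq:gradTheta} follows from \eqref{eq:refocus} and Cauchy's estimates.

For general $m$ and $\alpha$, we insert or remove stretches in the middle of the lower plateaus, and add a bump centered at distance at least $2T$ from the ends of the upper one. Up to exponentially small errors, the stretches contribute the factors $R(\pm m_1k(-b,p))$, the bump contributes the matrix $\Sigma$ of Lemma \ref{lem:bump} at its center, and the rest is unchanged. Hence
$$M_e=R(\Theta-\Theta_*-m\cdot\bk)\,\Sigma\,R(\Theta_*+m\cdot\bk)+O(T^{-200}),$$
with bounded factors. This is \eqref{eq:echo}.
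\end{proof}

All the words used below are concatenations of echoes. Their derivatives of each order are therefore uniformly bounded.

\subsubsection{Prescribing transfer matrices}

Let $K_0=\{p\in\R^2:|p|\le1/N_0\}$, and for $N\geq N_0$ put
$$U(N)=\{p\in\C^2:\operatorname{dist}(p,K_0)<1/N\}.$$
For $\delta_1\in(0,1)$, let $\cF$ be the set of all $F=e^Y$, where $Y:\{|p|<\rho\}\to\mathfrak{sl}_2(\C)$ is real, holomorphic, and $|Y|\le\delta_1$. Consider the following statement.
\begin{description}
\item[P($N$)] For every $F\in\cF$ there is a word $w$ of length $\ell\le N^{14}$ and margin $N^{1/2}$ such that, on $U(N)$,
$$|M_w-F|\le N^{-100},\qquad\sup_{0\le s\le\ell}|M_w(s)|\le N.$$
\end{description}
We say that $w$ \emph{represents} $F$ at scale $N$.

\begin{lemma}\label{lem:base}
There is $\delta_1>0$ such that \textbf{P}$(N_0)$ holds for all sufficiently large $N_0$.
\end{lemma}

\begin{proof}
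Put $T=N_0^{1/2}$ and $p=\zeta/T$, $|\zeta|\le1$. By a jet we mean a Taylor polynomial of degree $200$ at $\zeta=0$. The jets of $SL_2(\R)$-valued functions form a finite-dimensional Lie group $\mathcal G$. In its Lie algebra, let $\mathfrak q$ be the subspace of $\mathfrak p$-valued jets. We shall match the jet of $F$ exactly.

Given $\vartheta\in\R$ and $\nu\in[-\frac12,\frac12]^2$, choose $m=T\nu+O(1)$ with $2\Theta_*(0)+2m\cdot\bk(0)\equiv\vartheta$ modulo $2\pi$. By \eqref{eq:gradTheta}, the functions $\Theta$ and $\Theta_*$ vary by $O(1/T)$ on $|\zeta|\le1$. So \eqref{eq:echo} and Cauchy's estimates show that the transfer matrix of $e_T(m,\alpha)$ has the jet
$$I+\alpha Y_{\vartheta,\nu}+O(\alpha^2+T^{-1}),\qquad Y_{\vartheta,\nu}=\text{the jet of }\eta(0)P\big(e^{i\vartheta+2i\nu\cdot\bk'(0)\zeta}\big).$$
The jets $Y_{\vartheta,\nu}$ span $\mathfrak q$, as one sees by differentiating in $\nu$ at $0$ and using that $\bk'(0)$ is invertible. Choose a basis $Y_1,\dots,Y_d$ among them. For $Y=\sum y_iY_i$, concatenate the corresponding $d$ echoes with amplitudes $y_i/n$ and repeat this string $n$ times. Call the result $W(Y)$. If we let first $T\to\infty$ and then $n\to\infty$, the jet of $M_{W(Y)}$ tends to $e^Y$, uniformly for bounded $Y$.

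By \eqref{eq:span}, the map $\Psi(Y,Y')=e^{-Z}e^{Y'}e^Ze^Y$ from $\mathfrak q^2$ to $\mathcal G$ is a submersion at $0$. Restrict it to a small closed ball $\mathcal D$ in a complement of the kernel of its differential. There it is a diffeomorphism onto a neighborhood of $I$. By Brouwer's theorem, there is a neighborhood $\mathcal N$ of $I$ contained in the image of every continuous map $\mathcal D\to\mathcal G$ that is uniformly close enough to $\Psi$. Fix a large $n$. For all large $T$, the jet of the transfer matrix of the concatenation $W(Y)\,W(Z)\,W(Y')\,W(-Z)$ is such a map.

If $\delta_1$ is small, the jets of all $F\in\cF$ lie in $\mathcal N$ for all large $T$. So for each $F\in\cF$ there is a word $w$, made of a bounded number of echoes, such that $M_w$ and $F$ have the same jet. It has length $O(T)$ and margin $T$, and $M_w(s)=O(1)$ for $|\zeta|\le1$. By the Schwarz lemma, $|M_w-F|\le C|\zeta|^{201}$. On $U(N_0)$ we have $|\zeta|\le2N_0^{-1/2}$, and the claim follows.
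\end{proof}

From now on $\delta_1$ is fixed, and $D=e^{\delta_1Z}$. Note that $D^{\pm1}\in\cF$. The next lemma is the Newton step.

\begin{lemma}\label{lem:corr}
Let $N_0$ be large, $N\geq N_0$, and assume \textbf{P}$(N)$. Let $\Phi:U(N)\to SL_2(\C)$ be real and holomorphic with $|\Phi-I|\le N^{-90}$. Then there is a word $G=G[\Phi]$ of length at most $CN^{14+27/8}$ and margin $N$ such that, on $U(N^{5/4})$,
$$|M_G-\Phi|\le N^{-150},\qquad|M_G(s)|\le CN\ \text{ along }G.$$
\end{lemma}

\begin{proof}
Put $T=N^{9/8}$. Lemma \ref{lem:echo} applies on $U(T)$.

\emph{Step 1: the word.} Choose an integer $n=O(T)$ with $R(-\Theta/n)\in\cF$. Let $w_0,w_+,w_-$ represent $R(-\Theta/n)$, $D$, $D^{-1}$ at scale $N$. Then
$$M_{w_0}=R(-\Theta/n)e^{E_0},\qquad M_{w_+}=De^{E_+},\qquad M_{w_-}=e^{E_-}D^{-1},$$
where $E_0,E_\pm$ are traceless, real, holomorphic, and $O(N^{-100})$ on $U(N)$. Let $W$ consist of $n$ copies of $w_0$. Its purpose is to undo the rotation $R(\Theta)$ of an echo. Indeed, both $M_{w_0}^nR(\Theta)$ and $R(\Theta)M_{w_0}^n$ are products of $n$ factors $\exp\big(R(-\vartheta\Theta)E_0R(\vartheta\Theta)\big)$ with constants $\vartheta\in[-1,1]$.

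Fix $h>0$ with $\bk(0)\in(0,\pi/(2h))^2$, and let $\mathcal M=h\Z^2\cap[-T,T]^2$. For $i=1,2$, let $G_i$ be the concatenation, over all $m\in\mathcal M$, of the words $e_T(m,\alpha_{i,m})\,W$. The real amplitudes $\alpha_{i,m}=O(N^{-90})$ will be chosen in Step 2. Put
$$G=G_1\ w_+\ G_2\ w_-\ W\ e_T(0,0).$$
This word begins and ends with an echo, so it has margin $T\geq N$. Its length is $O(T^3N^{14})$. On $U(T)$ all the rotations that occur are bounded, and the small factors deviate from $I$ by $O(T^2N^{-90}+T^3N^{-100})=O(N^{-87.75})$ in total. Hence the products of the transfer matrices of initial strings of constituents are bounded, and $|M_G(s)|\le CN$. Expanding the full product, we get on $U(T)$
\begin{equation}\label{eq:expansion}
\begin{gathered}
M_G=I+Y_1+D^{-1}Y_2D+E+O(N^{-175}),\\
Y_i=\eta\sum_{m\in\mathcal M}\alpha_{i,m}XR(2\Theta_*+2m\cdot\bk).
\end{gathered}
\end{equation}
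Here $E$ does not depend on the amplitudes. It is a sum of $O(T^3)$ terms of the form
\begin{equation}\label{eq:errterms}
K^{-1}R(-\vartheta\Theta)E'R(\vartheta\Theta)K,\qquad K\in\{I,D\},\quad E'\in\{E_0,E_\pm\},\quad|\vartheta|\le1 .
\end{equation}

\emph{Step 2: the amplitudes.} By \eqref{eq:span}, there are fixed real-linear maps $\zeta_1,\zeta_2:\mathfrak{sl}_2(\R)\to\C$ with $Y=P(\zeta_1(Y))+D^{-1}P(\zeta_2(Y))D$ for all $Y$. For real $p\in U(N)$ define
$$f_i=\eta^{-1}e^{-2i\Theta_*}\,\zeta_i(\log\Phi-E).$$
We claim that the amplitudes can be chosen so that
\begin{equation}\label{eq:synthesis}
\sum_{m\in\mathcal M}\alpha_{i,m}e^{2im\cdot\bk}=f_i+O(N^{-175})\quad\text{on }U(T)\cap\R^2.
\end{equation}
By \eqref{eq:errterms}, $f_i$ is a finite sum of terms $e^{i\varphi}\varrho$. Here $\varphi=\vartheta\Theta-2\Theta_*$ with $|\vartheta|\le2$, the functions $\varrho$ are holomorphic on $U(N)$, and their suprema add up to $O(N^{-90})$.

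Use $\bk$ as a coordinate near $p=0$. Take a smooth cutoff $\chi_N$ on $\R^2$ that equals $1$ on $U(4N)\cap\R^2$, is supported in $U(2N)$, and has $j$th derivatives $O(N^j)$. As a function of $\bk$, the product $\chi_Nf_i$ is supported in $(0,\pi/(2h))^2$. Extend it to the square $(-\pi/(2h),\pi/(2h))^2$ by adding its complex conjugate evaluated at $-\bk$. Let $\alpha_{i,m}$, $m\in h\Z^2$, be the coefficients of this extension in the Fourier basis $e^{2im\cdot\bk}$:
$$\alpha_{i,m}=\frac{2h^2}{\pi^2}\Re\int\chi_Nf_i\,e^{-2im\cdot\bk}\,\dd\bk .$$
They are real and $O(N^{-90})$.

On the support of $\chi_N$ we have $|p|\le2/N_0$. So \eqref{eq:gradTheta} gives $|\nabla_{\bk}\varphi|\le T$ if $N_0$ is large, and the higher derivatives of $\varphi$ are $O(T)$. Let $m\notin\mathcal M$, and let $m_l$ be its component of largest modulus, so that $|m_l|>T$. The derivative of the phase $\varphi-2m\cdot\bk$ in the $l$th variable is then at least $|m_l|$ in modulus, and its higher derivatives are $O(|m_l|)$. By Cauchy's estimates, the $j$th derivatives of $\chi_N\varrho$ are $O(N^j\sup|\varrho|)$. Integrating by parts $j$ times, we get $|\alpha_{i,m}|\le C_j(N/|m|)^j$. Since $T/N=N^{1/8}$, the sum of these coefficients over $m\notin\mathcal M$ is negligible. This proves \eqref{eq:synthesis}.

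\emph{Step 3: complex parameters.} By \eqref{eq:expansion} and \eqref{eq:synthesis}, $M_G=I+\log\Phi+O(N^{-175})$ on $U(T)\cap\R^2$. Hence $|M_G-\Phi|\le N^{-170}$ there, while \eqref{eq:expansion} gives $|M_G-\Phi|\le1$ on all of $U(T)$. Let $p=p'+ip''\in U(N^{5/4})$ with $p',p''$ real and $p''\neq0$. The disc $\{p'+\zeta p''/|p''|:|\zeta|\le1/(2T)\}$ lies in $U(T)$. The point $\zeta=i|p''|$ is at most $2N^{-1/8}$ radii from its center. Seen from this point, the real diameter has harmonic measure at least $9/10$ in the upper half-disc. The two-constants theorem gives $|M_G(p)-\Phi(p)|\le N^{-153}$.
\end{proof}

\begin{proposition}\label{prop:all}
If $N_0$ is large, then \textbf{P}$(N_j)$ holds for all $N_j=N_0^{(5/4)^j}$, $j\geq0$.
\end{proposition}

\begin{proof}
The case $j=0$ is Lemma \ref{lem:base}. Let $w$ represent $F$ at scale $N=N_j$. Then $|FM_w^{-1}-I|\le N^{-90}$ on $U(N)$, so we can form the word $G[I]\ w\ G[FM_w^{-1}]$. It has margin $N\geq N_{j+1}^{1/2}$ and length at most $CN^{17.375}\le N^{17.5}=N_{j+1}^{14}$. On $U(N_{j+1})$, its fundamental matrix is bounded by $CN\le N_{j+1}$, and its transfer matrix differs from $F$ by at most $CN^{-150}\le N^{-125}=N_{j+1}^{-100}$.
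\end{proof}

\subsection{Proof of Theorem \ref{theo:flat}}

Put $n_j=\lceil4\delta_1^{-1}\log N_j\rceil$ and $F_j=D^{-(n_0+\dots+n_{j-1})}$, with $F_0=I$. Since $N_0\cdots N_{j-1}=(N_j/N_0)^4$, we have
\begin{equation}\label{eq:Fj}
|D^{\pm n_j}|\le CN_j^4,\qquad|F_j|\le N_j^{20},\qquad|F_je_1|\le(N_0/N_j)^{16}.
\end{equation}
We construct even profiles $c_j$, supported in $[-\ell_j,\ell_j]$ with $\ell_j\le N_j^{14}$, such that on $U(N_j)$
\begin{equation}\label{eq:stage}
|M_{c_j}(\ell_j)F_j^{-1}-I|\le N_j^{-100},\qquad\sup_{0\le s\le\ell_j}|M_{c_j}(s)|\le N_j^{30}.
\end{equation}
Start with $c_0=0$ and $\ell_0=0$. Given $c_j$, write $N=N_j$, let $w$ represent $D^{-1}$ at scale $N$, and put
$$\Phi=F_{j+1}\big(M_w^{n_j}M_{c_j}(\ell_j)\big)^{-1}.$$
Then $\Phi^{-1}$ is a product of $n_j+1$ factors $I+D^{-i}\,O(N^{-100})\,D^i$ with $0\le i\le n_j$. Hence $|\Phi-I|\le CN^{-92}\log N\le N^{-90}$ on $U(N)$. Define $c_{j+1}$ by appending $n_j$ copies of $w$ and then $G[\Phi]$ to $c_j|_{[0,\ell_j]}$, and extending the result to an even function. Its half-length satisfies $\ell_{j+1}\le CN^{17.375}\le N_{j+1}^{14}$.

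All the appended words have margin $N^{1/2}$, and so does the last word of $c_j$. By Subsection \ref{sec:words}, the following holds on $U(N_{j+1})$ up to negligible errors. On $[0,\ell_j]$ the matrices $M_{c_{j+1}}$ and $M_{c_j}$ agree. At the end point,
$$M_{c_{j+1}}(\ell_{j+1})=M_{G[\Phi]}\Phi^{-1}F_{j+1}=\big(I+O(N^{-150})\big)F_{j+1}.$$
In between,
\begin{equation}\label{eq:between}
|M_{c_{j+1}}(s)M_{c_j}(\ell_j)^{-1}|\le CN^5\qquad(\ell_j\le s\le\ell_{j+1}).
\end{equation}
Together with \eqref{eq:Fj}, this proves \eqref{eq:stage} for $j+1$.

The $c_j$ stabilize on compact sets to an even non-constant profile $c$ with $\|c\|_{C^r}\le\delta$. It differs from $c_{j+1}$ only at distance at least $N_{j+1}^{1/2}$ from $[0,\ell_{j+1}]$, so $M_c-M_{c_{j+1}}$ is negligible on this interval. By \eqref{eq:Fj}, \eqref{eq:stage}, and \eqref{eq:between}, for all $p\in K_0$,
$$\int_{\ell_j}^{\ell_{j+1}}|M_c(s)e_1|^2\,\dd s\le CN_j^{17.5}\,N_j^{10}\,(N_0/N_j)^{32}=CN_0^{32}N_j^{-4.5}.$$
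These numbers are summable. By Proposition \ref{prop:red}(i), the non-zero moderate solution with $v(0)=e_1$ is even, and it belongs to $H_0^1(S)$ because $\cE$ is bounded. So $\lambda_0+\tau\beta$ is an eigenvalue of $H_{B_0+\beta}[t]$ for all $(t,\beta)\in K_0$.

If $|\beta|<\beta_0:=1/N_0$, this holds for an interval of values of $t$. By Subsection \ref{sec:decomp}, $\lambda=\lambda_0+\tau\beta$ is an eigenvalue of $H_B$ of infinite multiplicity. Finally, $c$ vanishes on arbitrarily long intervals. Weyl sequences for the planar layer $\{|x|<a\}$ thus show that $\sigma(H_B)\supset[\mu_1(B,0),\infty)$, and $\lambda$ lies in the interior of this half-line.\qed

\section{Example: the effective Hamiltonian of an elastic curve}\label{sec:example}

As $a\to0$, the operator $H_B-(\pi/2a)^2$ is approximated in the norm resolvent sense \cite{KRT} by
$$h_{\mathrm{eff}}=-\partial_s^2+(-i\partial_y+Bx(s))^2-\tfrac14\kappa(s)^2\quad\text{in }L^2(\R^2).$$
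This is the operator treated in \cite{Tu}. It can have a flat band even for a curve that satisfies \textbf{AS1}, \textbf{AS3a}, and \textbf{AS3b}.

\begin{proposition}
Let $\theta$ solve $\ddot\theta+2B\sin\theta=0$ with $\theta(0)=\theta_0\in(0,\pi/2)$ and $\dot\theta(0)=0$. Let $\Gamma$ be the periodic Euler elastica given by $\dot\Gamma=(\cos\theta,\sin\theta)$. Then $B\cos\theta_0$ is an eigenvalue of $h_{\mathrm{eff}}$ of infinite multiplicity.
\end{proposition}

\begin{proof}
We have $\kappa=\dot\theta$, and conservation of energy gives $\kappa^2/4=B\dot x-B\cos\theta_0$. So the fibers admit the Aharonov--Casher factorization \cite{AC}
$$h_{\mathrm{eff}}[t]-B\cos\theta_0=\big(-\partial_s+B(x-t)\big)\big(\partial_s+B(x-t)\big).$$
The right side annihilates $\exp\big(-B\int_0^s(x(\sigma)-t)\,\dd\sigma\big)$. This function is square integrable for every $t$, because $\dot x\geq\cos\theta_0>0$.
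\end{proof}

This does not give an eigenvalue for a layer of positive width. It does show that the thin-layer approximation alone cannot remove the exceptional set from Theorem \ref{theo:ac}.

\section{Appendix: Proof of Proposition \ref{prop:red}}\label{sec:appendix}

The argument is a linear version of the center manifold reduction for elliptic equations in a strip \cite{Ki}. We regard $(c,t,B,\lambda)$ as independent complex variables near $(0,0,B_0,\lambda_0)$. This makes $\delta_0$ independent of $\tau$, and $\rho$ is chosen afterwards. We suppress $p$ in the notation.

For $\sigma\in\{\gamma,2\gamma\}$, put $\cH^1_\sigma=e^{\sigma\langle s\rangle}H_0^1(S)$ and $\cH^{-1}_\sigma=e^{\sigma\langle s\rangle}H^{-1}(S)$. The form \eqref{eq:form} defines bounded operators $L(c):\cH^1_\sigma\to\cH^{-1}_\sigma$ that depend holomorphically on all the variables. Let $L_0$ and $\chi_0$ be the operator and the transverse ground state at the base point. Choose real $g_1,g_2\in C_0^\infty(-1,1)$, with $g_1$ even and $g_2$ odd, such that $\int g_1\cos k_0s\,\dd s=\int g_2\sin k_0s\,\dd s=1$. Define
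$$\Lambda\psi=\Big(\int_S\psi(s,u)\,g_i(s)\chi_0(u)\,\dd s\,\dd u\Big)_{i=1,2}\in\C^2 .$$

\begin{lemma}\label{lem:iso}
The map $(L_0,\Lambda):\cH^1_\sigma\to\cH^{-1}_\sigma\times\C^2$ is an isomorphism.
\end{lemma}

\begin{proof}
Split $\psi=\phi(s)\chi_0(u)+\psi^\perp$, where $\psi^\perp(s,\cdot)\perp\chi_0$. The operator $L_0$ respects this splitting. On the second component its form is at least $\mu_2(B_0,0)-\lambda_0>\sigma^2$. Conjugation by the weight lowers the real part of the form by at most $\sigma^2$, so $L_0$ is invertible there by the Lax--Milgram lemma.

On the first component the equation is $-\ddot\phi-k_0^2\phi=F$. Split $F$ smoothly into two parts supported in $[-1,\infty)$ and $(-\infty,1]$. Solve with the retarded and the advanced Green function, respectively; these preserve the two half-lines as supports. After conjugation by $e^{\mp\sigma s}$ they are the Fourier multipliers $((\xi\mp i\sigma)^2-k_0^2)^{-1}$, which map $H^{-1}$ into $H^1$. Hence $L_0$ is onto. Its kernel is spanned by $\chi_0\cos k_0s$ and $\chi_0\sin k_0s$, which $\Lambda$ maps to the standard basis.
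\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:red}]
By Lemma \ref{lem:iso}, $(L(c),\Lambda)$ has a uniformly bounded holomorphic inverse near the base point, for both values of $\sigma$. Put $\cS(c)v=(L(c),\Lambda)^{-1}(0,v)\in\cH^1_\gamma$. This is the unique moderate solution with $\Lambda\psi=v$. We have
$$\cS(c)v-\cS(\tilde c)v=(L(c),\Lambda)^{-1}\big((L(\tilde c)-L(c))\cS(\tilde c)v,\,0\big).$$
The norm of $L(\tilde c)-L(c)$ from $\cH^1_\gamma$ to $\cH^{-1}_{2\gamma}$ is bounded by the expression in (ii). So the restriction of $\cS$ to $S_1$ satisfies the estimate in (ii).

Let $\psi$ be a moderate solution for a profile $c$. Then $\psi^s=\psi(s+\cdot,\cdot)$ is a moderate solution for $c^s$. With $v^0(s)=\Lambda\psi^s$ we therefore have
$$\psi^s=\cS(c^s)v^0(s),\qquad\dot v^0=\cA^0(c^s)v^0,\quad\text{where }\cA^0=\Lambda\partial_s\cS .$$
It remains to normalize the coordinates $v^0$.

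For two moderate solutions, the Wronskian $\int f^{-1}(\tilde\psi\psi_s-\psi\tilde\psi_s)\,\dd u$ is almost everywhere constant in $s$. One sees this by testing each equation with the other solution times a cutoff in $s$. Let $W(c)$ be the Wronskian of $\cS(c)e_1$ and $\cS(c)e_2$, averaged over $|s|<1$. It is holomorphic and close to $k_0$. The product $W(c^s)\det(\tilde v^0(s),v^0(s))$ is constant, so Liouville's formula gives $\partial_s\log W(c^s)=-\operatorname{tr}\cA^0(c^s)$.

For constant $c$, after shrinking the neighborhood, we have $|k-k_0|\le\min\{\gamma,k_0\}/4$. So the moderate solutions are spanned by $\chi\cos ks$ and $\chi\sin ks$. By parity, $\Lambda$ maps these to $a_1e_1$ and $a_2e_2$, where $a_1,a_2$ are holomorphic in $c$ and $p$ and close to $1$. Then $W=k/(a_1a_2)$. Put $d(c)=\frac12\log(a_2/a_1)$.

For a general profile, set $v(s)=W(c^s)^{1/2}e^{d(c(s))Z}v^0(s)$. This gives the bijection in (i), with
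\begin{align*}
\cE(c)v&=W(c)^{-1/2}\,\big(\cS(c)\,e^{-d(c(0))Z}v\big)\big|_{S_1},\\
\cA(c)&=e^{d(c(0))Z}\big(\cA^0(c)-\tfrac12\operatorname{tr}\cA^0(c)\,I\big)e^{-d(c(0))Z}+d'(c(0))\,\dot c(0)\,Z .
\end{align*}
These maps are bounded, real, and holomorphic, they satisfy (ii), and $\cA$ is traceless. For constant $c$, the solution $k^{-1/2}(y_1\cos ks+y_2\sin ks)\chi$ has the coordinates $v(s)=R(ks)y$, which is (iii).

Finally, if $c$ is even, the reflection $s\mapsto-s$ preserves the space of moderate solutions and replaces $v(0)$ by $Zv(0)$. It therefore fixes the solution with $v(0)=e_1$.
\end{proof}

\end{document}
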